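\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\F{\mathbb F}
\def\Fq{\mathbb{F}_q}
\def\E{\mathbb E}
\def\PG{{\rm{PG}}}
\def\GL{{\rm{GL}}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TP}{TP}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Counting non-linear MRD codes, translation planes\\ and cones over exterior sets}
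\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give upper bounds for the number of maximum rank distance codes, with no linearity assumed. Every $(n,n,q;d)$-MRD code $\cC$ is shown to be determined by $|\cC|^{1/2+o(1)}$ of its words, so that there are at most $\exp(|\cC|^{1/2+o(1)})$ such codes. For $d=n$ we find that there are at most $\exp(3\sqrt N\ln^4N)$ translation planes of order $N$. Hence, if $N$ is a square prime power, their number is $\exp(N^{1/2+o(1)})$, a rate already attained by the Andr\'e planes. For fixed $n$ and every $2\le d\le n-1$, we also count the MRD codes arising from cones over maximum exterior sets, over all the vertices and bases allowed in the construction of Durante, Grimaldi and Longobardi. Their number is $\exp(q^{1+o(1)})$, a rate already attained by the codes $\cC_{\sigma,T}$.
\end{abstract}

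\section{Introduction}

Maximum rank distance (MRD) codes exist for all parameters, by the work of Delsarte \cite{Delsarte} and Gabidulin \cite{Gab}, and many linear families have been found since; see the survey \cite{Shee}. Non-linear MRD codes of square matrices are much harder to find. Those with $d=n$ are the spread sets of finite translation planes, studied since Andr\'e \cite{Andre}. For $2\le d\le n-1$ there are the codes of Otal and \"Ozbudak \cite{Otal}, and the cones over exterior sets of Durante, Grimaldi and Longobardi \cite{DGL}, which extend \cite{Coss,DonDur,Sic}. Both families are indexed by subsets of $\Fq$.

For long rectangular matrices, on the other hand, the number of MRD codes $\cC$ is exponential in $|\cC|$ \cite{switching}. It is natural to ask whether square codes are just as plentiful, and how much the known constructions miss. To our knowledge, the growth rate was not known even for the translation planes of order $p^2$.

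We prove that square MRD codes are far fewer, and we determine the growth rate in two of the main cases.
\begin{itemize}
\item[1.] The number of translation planes of order $N$ is at most $\exp(3\sqrt N\ln^4N)$. For every square prime power $N$ this is sharp up to the logarithmic factor (Theorem \ref{thm:planes}).
\item[2.] For all $q$, $n$ and $d$, the number of $(n,n,q;d)$-MRD codes $\cC$ is at most $\exp(|\cC|^{1/2+o(1)})$, where $o(1)\to0$ as $q^n\to\infty$ (Theorem \ref{thm:general} and Corollary \ref{cor:square}).
\item[3.] For every $2\le d\le n-1$, the cone construction of \cite{DGL}, applied to all admissible vertices and to all maximum exterior sets, known or not, yields at most $\exp(c_nq\ln^2q)$ codes. The codes $\cC_{\sigma,T}$ of \cite{DGL} show that this is sharp up to the factor $c_n\ln^2q$ (Theorem \ref{thm:cones}).
\end{itemize}
In each case we show that a small part of a code already excludes every matrix outside the code. We do not know whether the second bound is sharp when $d<n$.

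Section \ref{sec2} fixes the notation and reviews the known bounds, and Section \ref{sec3} describes the configuration that a code induces around an outside matrix. Translation planes are counted in Section \ref{sec4} and arbitrary MRD codes in Section \ref{sec5}. Section \ref{sec6} contains some results on determinantal varieties and on subspaces of $\F_{q^n}$, which are applied to cones in Section \ref{sec7}.

\section{Preliminary results and notions}\label{sec2}

Let $V$ and $W$ be $\Fq$-vector spaces of dimensions $m\le n$. Throughout,
\[
2\le d\le m,\qquad k=m-d+1,\qquad \ell=mn\ln q,
\]
so that $|\Hom(V,W)|=e^{\ell}$. If $\cC\subseteq\Hom(V,W)$ and $\rk(c-c')\ge d$ for all distinct $c,c'\in\cC$, then $|\cC|\le q^{nk}$. In the case of equality, $\cC$ is an \emph{$(m,n,q;d)$-MRD code}. We write $M_q(m,n;d)$ for the number of these codes.

An equivalence class of codes, even with adjoints allowed, has at most $q^{4n^2}$ members. This factor is negligible in the growth rates obtained below, so they hold for the number of inequivalent codes as well.

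The Gaussian coefficient $\gauss ab$ satisfies $q^{b(a-b)}\le\gauss ab\le4q^{b(a-b)}$. Dimensions are vector dimensions over $\Fq$ unless another field is indicated, and a \emph{$j$-subspace} is a subspace of dimension $j$.

\medskip
\noindent\textit{2.1 Spread sets}
\medskip

\noindent An $(n,n,q;n)$-MRD code is a \emph{spread set}. The graphs of its words, together with $0\oplus W$, form a spread of $V\oplus W$ and define a translation plane of order $q^n$. Every translation plane of order $p^n$, $p$ prime, arises in this way with $q=p$. Two such planes are isomorphic if and only if their spreads are equivalent under $\GL(2n,p)$; see \cite{Andre,Dem}.

Let $N=Q^r$, with $Q$ a prime power and $r\ge2$. For $0\in I\subseteq\F_Q$, the set
\begin{equation}\label{eq:andre}
\{x\mapsto ax:\mathrm N_{N/Q}(a)\in I\}\cup\{x\mapsto ax^Q:\mathrm N_{N/Q}(a)\notin I\}
\end{equation}
of maps of $\F_N$ is a spread set over every subfield of $\F_Q$ \cite{Andre}. These $2^{Q-1}$ sets give \emph{Andr\'e planes}, which are enumerated in \cite{Dover}. Complete lists of translation planes exist only for small orders; for instance, there are $1347$ of order $49$ \cite{MathonRoyle}.

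\medskip
\noindent\textit{2.2 Non-linear MRD codes of any distance}
\medskip

\noindent Let $2\le d\le n-1$ and fix a generator $\sigma$ of $\mathrm{Gal}(\F_{q^n}|\Fq)$. The construction in \cite{Otal} gives at most $2^q$ codes with parameters $(n,n,q;d)$. The one in \cite{DGL} gives $2^{q-2}$ distinct codes $\cC_{\sigma,T}$, where $1\in T\subseteq\Fq^*$; it has recently been carried over to the sum-rank metric \cite{BGL}. For rectangular matrices, the product construction of Shi, Krotov and \"Ozbudak \cite[Section 4]{switching} yields
\begin{equation}\label{eq:product}
M_q(m,n_1+n_2;d)\ge M_q(m,n_1;d)^{q^{kn_2}}\qquad(n_1,n_2\ge m).
\end{equation}

\medskip
\noindent\textit{2.3 Upper bounds}
\medskip

\noindent Trivially, $\ln M_q(m,n;d)\le\ell q^{nk}$. The proportion of MRD codes among all codes of the same size is studied in \cite{GHRW}. The closest earlier work is that of Mattheus and Van de Voorde \cite{MV}, who count partial spreads by the container method of Kleitman and Winston \cite{KW}. For complete spreads, their bounds read $\exp(o(q^2))$ for the line spreads of $\PG(3,q)$ and $\exp(o(q^3))$ for the plane spreads of $\PG(5,q)$. Theorem \ref{thm:spread} below gives $\exp(O(q\ln^2q))$ in both cases.

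We shall use random sampling to find defining sets. This idea was applied to the lines of a projective plane by Boros, Sz\H onyi and Tichler \cite{BST}.

\section{The geometric setting}\label{sec3}

Let $\cC$ be an $(m,n,q;d)$-MRD code and let $U$ be a $k$-subspace of $V$. Two distinct words cannot agree on $U$, and $|\cC|=|\Hom(U,W)|$. Hence
\begin{equation}\label{eq:bij}
\text{the restriction map }\cC\longrightarrow\Hom(U,W)\text{ is bijective.}
\end{equation}
Let $X\in\Hom(V,W)\setminus\cC$. A word $c\in\cC$ is a \emph{neighbour} of $X$ if $\rk(X-c)<d$. We denote the set of neighbours by $\cN(X)$, and we put $K_c=\ker(X-c)$. From \eqref{eq:bij} we get the following.

\begin{lem}\label{lem:blocks}
The spaces $K_c$, $c\in\cN(X)$, are proper subspaces of $V$ of dimension at least $k$. Every $k$-subspace of $V$ lies in $K_c$ for exactly one $c\in\cN(X)$.
\end{lem}

\begin{defn}
A subset of an MRD code $\cC$ is a \emph{defining set} if it lies in no other MRD code with the same parameters.
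\end{defn}

A subset of $\cC$ that contains a neighbour of every $X\notin\cC$ is a defining set. If every code has a non-empty defining set of size at most $s$, then
\begin{equation}\label{eq:count}
\ln M_q(m,n;d)\le\ell s .
\end{equation}

\begin{lem}\label{lem:sample}
Consider at most $e^\ell$ subsets of a non-empty finite set $\Theta$, each of size at least $\varepsilon|\Theta|$, where $0<\varepsilon\le1$. Then some set of at most $\lceil\ell/\varepsilon\rceil$ elements of $\Theta$ meets all of them.
\end{lem}

\begin{proof}
Choose $s=\lceil\ell/\varepsilon\rceil$ elements independently and uniformly. A given subset is missed with probability at most $(1-\varepsilon)^s<e^{-\ell}$.
\end{proof}

Finally, we recall the cones of \cite{DGL}. Let $m=n$ and $2\le d\le n-1$. Take $V=W=F=\F_{q^n}$, and let $\Tr$ be the trace of $F$ over $\Fq$. The space $\E=\mathrm{End}_{\Fq}(F)$ has dimension $n$ over $F$, acting on the left, and so it defines a space $\PG(n-1,q^n)$. The maps of rank one, $x\mapsto\alpha\Tr(\beta x)$ with $\alpha\beta\neq0$, define a canonical subgeometry $\Sigma$.

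The vertex of a cone in \cite[Section 5]{DGL} is given by an $F$-subspace $\cD$ of $\E$ with $\dim_F\cD=k-2$, such that the projection of $\Sigma$ from $\cD$ is a $d$-embedding. As recalled there, this means that all non-zero elements of $\cD$ have rank at least $d+2$. The base is any maximum exterior set with respect to the $(d-2)$-secant variety of the projection, and it has $q^n+1$ points. The vectors of such a cone form an MRD code of the following kind.

\begin{defn}\label{def:cone}
Let $\cD$ be an $F$-subspace of $\E$ with $\dim_F\cD=k-2$, whose non-zero elements have rank at least $d+2$. An $(n,n,q;d)$-MRD code $\cC\subseteq\E$ is a \emph{cone code} with \emph{vertex} $\cD$ if $F\cC=\cC=\cC+\cD$. It is then the union of $q^n+1$ subspaces $\cD+Fc$, $c\in\cC\setminus\cD$, which pairwise meet in $\cD$. They are called its \emph{generators}.
\end{defn}

For $d=n-1$ the vertex is zero. In this case the cone codes correspond to all the maximum exterior sets with respect to the $(n-3)$-secant variety of $\Sigma$.

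\section{Spread sets and translation planes}\label{sec4}

We begin with the case $k=1$.

\begin{thm}\label{thm:spread}
Every $(m,n,q;m)$-MRD code has a defining set of size at most $\lceil\ell q^{n-\lceil m/2\rceil}\rceil$. Consequently,
\[
\ln M_q(m,n;m)\le\tfrac65\,\ell^2q^{n-\lceil m/2\rceil}.
\]
\end{thm}

\begin{proof}
Let $X\notin\cC$. By Lemma \ref{lem:blocks}, the spaces $K_c$ form a non-trivial partition of the vector space $V$. It is well known that such a partition has at least $q^{\lceil m/2\rceil}$ members; we recall the argument.

Let $b$ be the largest dimension of a member. If $b\le\lfloor m/2\rfloor$, there are at least $(q^m-1)/(q^b-1)\ge q^{m-b}$ members. Otherwise $b\ge\lceil m/2\rceil$. The members other than a fixed one of dimension $b$ have dimension at most $m-b$, so there are at least $(q^m-q^b)/(q^{m-b}-1)=q^b$ of them.

Thus $|\cN(X)|\ge q^{\lceil m/2\rceil-n}|\cC|$, and Lemma \ref{lem:sample} gives the defining set. The last claim follows from \eqref{eq:count}, because $\ell q^{n-\lceil m/2\rceil}\ge8\ln2>5$.
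\end{proof}

Let $\TP(N)$ denote the number of isomorphism classes of translation planes of order $N$.

\begin{thm}\label{thm:planes}
For every prime power $N$,
\[
\ln\TP(N)\le3\sqrt N\,\ln^4N.
\]
If $N$ is a square, then also $\ln\TP(N)\ge(\sqrt N-1)\ln2-6\ln^2N$. Hence
\[
\TP(N)=\exp\big(N^{1/2+o(1)}\big)
\]
as $N\to\infty$ through square prime powers. Moreover, $\TP(p^3)=\exp(p^{1+o(1)})$ as $p\to\infty$ through primes.
\end{thm}

\begin{proof}
Let $N=p^n$. Since $\TP(p)=1$, assume $n\ge2$. By Subsection 2.1 and Theorem \ref{thm:spread},
\[
\ln\TP(N)\le\ln M_p(n,n;n)\le\tfrac65\,\ell^2p^{\lfloor n/2\rfloor},\qquad \ell=n^2\ln p\le\frac{\ln^2N}{\ln2}.
\]
This proves the upper bounds. If $N=Q^r$ with $r\ge2$, the sets \eqref{eq:andre} give $2^{Q-1}$ distinct spreads. At most $|\GL(2n,p)|\le e^{4\ell}\le\exp(6\ln^2N)$ of them define the same plane up to isomorphism. Taking $r=2$ and $r=3$ gives the lower bounds.
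\end{proof}

For rectangular matrices, Theorem \ref{thm:spread} is sharp for odd $m$ as well.

\begin{corollary}
If $n\ge2m+1$, then
\[
\tfrac13\,q^{n-\lceil m/2\rceil}\le\ln M_q(m,n;m)\le\tfrac65\,\ell^2q^{n-\lceil m/2\rceil}.
\]
\end{corollary}

\begin{proof}
Put $s=\lceil m/2\rceil<m$. Restrict the codes \eqref{eq:andre}, with $Q=q^s$ and $r=2$, to an $m$-subspace of $\F_{Q^2}$. They become $(m,2s,q;m)$-MRD codes. They remain distinct, because $ax=a'x^Q$ has at most $q^s$ solutions when $a'\ne0$. Since $n-2s\ge m$, inequality \eqref{eq:product} gives $\ln M_q(m,n;m)\ge(q^s-1)q^{n-2s}\ln2\ge q^{n-s}/3$.
\end{proof}

\section{Defining sets of MRD codes}\label{sec5}

For $k\ge2$ we do not sample single words, but the shortened codes
\[
\cC_{v,w}=\{c\in\cC:c(v)=w\},\qquad 0\ne v\in V,\ w\in W.
\]
By \eqref{eq:bij}, $|\cC_{v,w}|=q^{n(k-1)}$. Restriction to a complement of $\langle v\rangle$ preserves the distances between maps sending $v$ to $w$. It therefore identifies $\cC_{v,w}$ with an $(m-1,n,q;d)$-MRD code. The next lemma says that many shortened codes contain a neighbour of any given $X$.

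\begin{lem}\label{lem:union}
Let $\cC$ be an $(m,n,q;d)$-MRD code with $k\ge2$, and let $X\notin\cC$. Then the set
\[
\mathcal P_X=\{(v,c(v)):c\in\cN(X),\ v\in V\setminus K_c\}
\]
has at least $q^{2m-1}/48$ elements.
\end{lem}

\begin{proof}
After a translation we may assume $X=0$. Put $r_c=\rk c$, so that $1\le r_c\le d-1$ for $c\in\cN(X)$. Since $\gauss{m-r}k\le q^{-kr}\gauss mk$, Lemma \ref{lem:blocks} gives $\sum_{c\in\cN(X)}q^{-kr_c}\ge1$.

At most one neighbour has $2r_c<d$, and it contributes at most $q^{-k}\le1/4$ to this sum. So, if $\cN'$ is the set of neighbours with $2r_c\ge d$, then
\[
A=\sum_{c\in\cN'}q^{-kr_c}\ge\frac34 .
\]
For $\varphi\in\Hom(W,\Fq^{k-2})$, let
\[
\cN_\varphi=\{c\in\cN':\varphi\circ c=0\},\qquad a(\varphi)=\sum_{c\in\cN_\varphi}q^{-2r_c}.
\]
A given $c\in\cN'$ belongs to $\cN_\varphi$ for a proportion $q^{-(k-2)r_c}$ of the maps $\varphi$. Hence the average of $a(\varphi)$ is $A$.

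Choose a random pair $(c,\varphi)$ with $c\in\cN_\varphi$, with probability proportional to $q^{-2r_c}$, and let
\[
\xi=|\{(v,w)\in\mathcal P_X:\ w\notin\im c,\ \varphi(w)=0\}|.
\]
Given $c$, the map $\varphi$ is uniform among those vanishing on $\im c$. So the expectation of $\xi$ is at most $q^{-(k-2)}|\mathcal P_X|$.

The probability of obtaining a given $\varphi$ is $a(\varphi)/A$ times the uniform one. Thus $a(\varphi)<1/2$ has probability at most $1/(2A)\le2/3$. Suppose that $a(\varphi)\ge1/2$. Then $|\cN_\varphi|\ge q^d/2$, and we can choose $s=\lceil q^d/2\rceil-1$ words $c'\in\cN_\varphi\setminus\{c\}$. Note that $q^d/4\le s\le q^d/2$.

For each of these words $\im c'\not\subseteq\im c$, since otherwise $\rk(c-c')\le r_c<d$. So the set $\{(v,c'(v)):c'(v)\notin\im c\}$ has at least $q^m/2$ elements, and all of them are counted by $\xi$. Two of these $s$ sets share at most $q^{m-d}$ elements. Therefore
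\[
\xi\ge\frac{sq^m}2-\frac{s^2q^{m-d}}2\ge\frac{sq^m}4\ge\frac{q^{m+d}}{16}.
\]
This happens with probability at least $1/3$. It follows that $|\mathcal P_X|\ge q^{m+d+k-2}/48$, and $d+k=m+1$.
\end{proof}

\begin{thm}\label{thm:general}
Put
\[
\eta=k(n-m)+\Big\lfloor\frac d2\Big\rfloor+\frac{(k-1)(k+2)}2 .
\]
Every $(m,n,q;d)$-MRD code has a defining set of size at most $(49\ell)^kq^\eta$. Consequently,
\[
\ln M_q(m,n;d)\le(49\ell)^{k+1}q^\eta .
\]
\end{thm}

\begin{proof}
We fix $n$ and $d$ and use induction on $m$. For $m=d$ we have $\eta=n-\lceil m/2\rceil$, and Theorem \ref{thm:spread} applies.

Let $m>d$. By Lemma \ref{lem:union}, each set $\mathcal P_X$ has density at least $q^{m-n-1}/48$ in $(V\setminus\{0\})\times W$. By Lemma \ref{lem:sample}, there are at most $49\ell q^{n-m+1}$ shortened codes $\cC_{v_i,w_i}$ whose union contains a neighbour of every $X\notin\cC$. Choose a defining set of each of them, viewed as an $(m-1,n,q;d)$-MRD code, and let $\mathcal S$ be the union of these sets.

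If an MRD code $\cC'$ contains $\mathcal S$, then $\cC'_{v_i,w_i}=\cC_{v_i,w_i}$ for all $i$. Hence $\cC'$ contains a neighbour of every $X\notin\cC$, and so $\cC'=\cC$. Thus $\mathcal S$ is a defining set.

In passing from $m-1$ to $m$, the exponent $\eta$ increases by exactly $n-m+1$, and $\ell$ increases too. The bound on $|\mathcal S|$ follows by induction, and the last claim follows from \eqref{eq:count}.
\end{proof}

\begin{corollary}\label{cor:square}
Let $q^n\to\infty$. Then, uniformly in $d$, every $(n,n,q;d)$-MRD code $\cC$ has a defining set of size at most $|\cC|^{1/2+o(1)}$, and
\[
M_q(n,n;d)\le\exp\big(|\cC|^{1/2+o(1)}\big).
\]
\end{corollary}

\begin{proof}
For $m=n=d+k-1$ we have $nk/2-\eta\ge(k-1)(d-2)/2\ge0$. Moreover, $49\ell=(q^n)^{o(1)}$, so that $(49\ell)^{k+1}\le(49\ell)^{2k}=|\cC|^{o(1)}$.
\end{proof}

The sets \eqref{eq:andre} show that the exponent $1/2$ cannot be lowered for $d=n$ even. For $3\le d\le n-1$, Theorem \ref{thm:general} gives a smaller power of $q$ than the corollary does. For instance, if $k$ is fixed, then $\eta=n/2+O(1)$, although the code has $q^{nk}$ words.

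Growth that is doubly exponential in $n$ also occurs for square codes with $d<n$, over every field.

\begin{prop}\label{prop:pull}
If $s\mid n$ and $s<n$, then
\[
M_q(n,n;2)\ge M_{q^s}(n/s,n/s;2)\ge2^{q^s-2}.
\]
\end{prop}

\begin{proof}
Consider the surjective $F$-linear map
\[
\pi:\E\longrightarrow\mathrm{End}_{\F_{q^s}}(F),\qquad \sum_{i=0}^{n-1}\alpha_ix^{q^i}\longmapsto\sum_{s\mid i}\alpha_ix^{q^i}.
\]
It sends $\alpha\Tr(\beta x)$ to $\alpha\Tr_{q^n/q^s}(\beta x)$, so it sends maps of rank one over $\Fq$ to maps of rank one over $\F_{q^s}$. Hence the preimage of an $(n/s,n/s,q^s;2)$-MRD code has no two words at distance one. This preimage has size $q^{n(n-1)}$, so it is MRD. The second inequality follows from Subsections 2.1 and 2.2.
\end{proof}

\section{Determinantal varieties and subfields}\label{sec6}

From now on $m=n$ is fixed and $V=W=F=\F_{q^n}$. The constants implied by $O(\cdot)$ depend only on $n$, and $q$ is assumed to be large in terms of $n$.

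We use the standard description of the tangent spaces of a determinantal variety. Let $M_0$ and $M$ be matrices of the same size, with $\rk M_0=\rho$. Then
\begin{equation}\label{eq:tangent}
z^2\text{ divides all $(\rho+1)$-minors of }M_0+zM\iff M(\ker M_0)\subseteq\im M_0 .
\end{equation}
Indeed, we may choose bases in which $M_0=\left(\begin{smallmatrix}I_\rho&0\\0&0\end{smallmatrix}\right)$. The non-zero coefficients of $z$ in these minors are then the non-zero entries of the lower right block of $M$.

Let $F$ act on the left factor of $F\otimes_{\Fq}F$, and pair this space with $\E$ by
\[
\Big\langle\sum_i\beta_i\otimes x_i,\ h\Big\rangle=\Tr\Big(\sum_i\beta_ih(x_i)\Big).
\]
Let $\cG$ be an $F$-subspace of $\E$. Its annihilator $\cG^\perp$ consists of the tensors with $\sum_i\beta_ih(x_i)=0$ for all $h\in\cG$. So, for every $\Fq$-subspace $U$ of $F$,
\begin{equation}\label{eq:dual}
\dim_F\big(\cG^\perp\cap(F\otimes U)\big)=\dim U-\dim_F\cG|_U .
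\end{equation}
The \emph{left} and \emph{right supports} of a tensor $\tau$ are the smallest subspaces $Y$ and $U$ with $\tau\in Y\otimes U$. Both have dimension $\rk\tau$. For $\mu\in F^*$, the supports of $\mu\tau$ are $\mu Y$ and $U$.

Given $X\in\E$ and $g\in\cG$, put
\begin{equation}\label{eq:KBS}
K_g=\ker(X-g),\qquad B_g=\big(\im(X-g)\big)^\perp,\qquad S_g=\cG^\perp\cap(B_g\otimes K_g),
\end{equation}
where $B_g$ is the orthogonal complement for the trace form of $F$. Note that $\dim B_g=\dim K_g$.

\begin{lem}\label{lem:points}
Let $\dim_F\cG=j$, let $X\in\E$, and let $b\ge1$ and $s\ge0$ be integers. The number of $g\in\cG$ with $\dim K_g=b$ and $\dim S_g\le s$ is $O(q^{nj-b^2+s})$.
\end{lem}

\begin{proof}
View $\cG$ as the set of $\Fq$-points of an affine space of dimension $nj$ over $\overline{\F}_q$. Let $\mathcal V$ be the variety defined there by the $(n-b+1)$-minors of $X-g$, and let $g$ be as in the statement.

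By \eqref{eq:tangent}, the differentials of these minors at $g$ all vanish on $h\in\cG$ if and only if $h(K_g)\subseteq\im(X-g)$. This means that $h$ is orthogonal to $B_g\otimes K_g$. So the Jacobian matrix at $g$ has rank $b^2-\dim S_g$. Hence every irreducible component of $\mathcal V$ through $g$ has dimension at most $nj-b^2+s$.

Define the degree of an affine variety as the sum of the degrees of its irreducible components. B\'ezout's inequality, in the form of \cite[Proposition 2.3]{HS}, states that
\[
\deg(\mathcal V_1\cap\dots\cap\mathcal V_r)\le\deg\mathcal V_1\cdot\big(\max_{i\ge2}\deg\mathcal V_i\big)^{\dim\mathcal V_1}.
\]
It gives $\deg\mathcal V\le n^{nj}$. Applied with the hypersurfaces $x_i^q=x_i$, it also shows that a component of degree $\delta$ and dimension $u$ has at most $\delta q^u$ points over $\Fq$. The lemma follows.
\end{proof}

The points with large $S_g$ will be related to subfields. Let $B$ be an $\Fq$-subspace of $F$. We call a subspace $Y\subseteq B$ \emph{movable in $B$} if $\mu Y\subseteq B$ for some $\mu\in F\setminus\Fq$. For a field $\Fq\subseteq H\subseteq F$, we write $BH$ for the $H$-span of $B$.

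The next lemma is in the spirit of the linear Kneser theorem \cite{HLX} and of the results of \cite{CMP} on linear sets without points of weight one. Its proof uses the maximal rank argument of Flanders \cite{Flanders}.

\begin{lem}\label{lem:subfield}
Let $2\le k\le b=\dim B$. Suppose that at least half of the $k$-subspaces of $B$ are movable in $B$. Then there is a subfield $H$ of $F$, of degree $t\ge2$ over $\Fq$, such that
\begin{equation}\label{eq:defect}
\dim BH\le\dim B+\frac{t-2}2 .
\end{equation}
\end{lem}

\begin{proof}
For an intermediate field $H$ and $(x,y)\in B^2$, consider the $\Fq$-linear map
\[
\Phi^H_{x,y}:BH\oplus BH\longrightarrow F,\qquad(u,v)\longmapsto xu+yv.
\]
It depends linearly on $(x,y)$. The pairs at which its rank is not the maximum over $B^2$ are zeros of a non-zero minor, which has degree at most $n$. They form a proportion at most $n/q$ of $B^2$. There are at most $n$ fields $H$, and at least half of the linearly independent pairs span a movable subspace. As $q$ is large, we can therefore fix an independent pair $(x,y)$ that spans a movable subspace and gives the maximum rank for every $H$.

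Put $R=xB+yB$ and $H=\{\nu\in F:\nu R\subseteq R\}$. Then $H$ is a field, of degree $t$ say, and $\im\Phi^H_{x,y}=RH=R$. The kernel of $\Phi^H_{x,y}$ is
\[
\{(y\nu,-x\nu):\nu\in J\},\qquad\text{where }J=\{\nu\in F:x\nu,y\nu\in BH\}.
\]
Let $x',y'\in B$. By maximality, the minors of order $\dim R+1$ of $\Phi^H_{x,y}+z\Phi^H_{x',y'}$ vanish for all $z\in\Fq$. Since $q>n$, they vanish identically. By \eqref{eq:tangent}, $\nu(x'y-y'x)\in R$ for all $\nu\in J$. As $x'$ and $y'$ are arbitrary, $J\subseteq H$.

The space $J_0=\{\nu\in F:x\nu,y\nu\in B\}\subseteq J$ has dimension at least $2$, because $\langle x,y\rangle$ is movable. So $t\ge2$. Computing the ranks of $\Phi^H_{x,y}$ and $\Phi^{\Fq}_{x,y}$, we get
\[
2\dim BH-t\le2\dim BH-\dim J=\dim R=2b-\dim J_0\le2b-2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:few}
Let $k\ge2$. Let $\mathcal B$ be a family of subspaces of $F$ of dimension at most $n/2$, any two of which meet in dimension less than $k$. Suppose that each $B\in\mathcal B$ satisfies \eqref{eq:defect} for some subfield $H$ of degree $t\ge2$. Then the members of $\mathcal B$ together contain a proportion $O(1/q)$ of the $k$-subspaces of $F$.
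\end{lem}

\begin{proof}
We may assume that $H$ is the same for all members. Call a $(k-1)$-subspace $Z$ \emph{generic} if $\dim ZH=\min\{n,t(k-1)\}$. A random matrix over $H$ fails to have full rank with probability $O(1/|H|)$. So the proportion of non-generic $Z$ is $O(1/q)$.

Suppose that a generic $Z$ lies in $B,B'\in\mathcal B$. By \eqref{eq:defect}, $\dim BH<n$, and hence $\dim ZH=t(k-1)$. Both $B\cap ZH$ and $B'\cap ZH$ have codimension at most $(t-2)/2$ in $ZH$. Thus
\[
\dim(B\cap B')\ge t(k-1)-(t-2)\ge k,
\]
and $B=B'$. So a generic $Z$ lies in at most one member, and this member contains a proportion at most $1/q$ of the $k$-subspaces through $Z$. Averaging over $Z$ proves the lemma.
\end{proof}

\section{The number of cones over exterior sets}\label{sec7}

Let $2\le d\le n-1$ and put $\kappa=k(n-k)$, so that $\gauss nk\ge q^\kappa$ and $\kappa\ge2$. Fix a cone code $\cC$ with vertex $\cD$, and a map $X\in\E$ such that
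\begin{equation}\label{eq:X}
X\notin\cC,\qquad\rk(X-g)\ge d\quad\text{for all }g\in\cD.
\end{equation}
Then every neighbour of $X$ lies in exactly one generator. Our aim is to show that the neighbours are spread over a proportion of order at least $1/q$ of the generators.

By the rank condition on $\cD$,
\begin{equation}\label{eq:D}
\dim_F\cD|_Z=k-2\qquad\text{whenever }\dim Z\ge k-2 .
\end{equation}
We call a $(k-1)$-subspace $Z$ \emph{special} if $X|_Z\in\cD|_Z$. By \eqref{eq:X}, this means that $Z=\ker(X-g)$ for some $g\in\cD$.

\begin{lem}\label{lem:special}
The number of pairs $(Z,U)$, where $Z$ is special and $U$ is a $k$-subspace containing $Z$, is $O(q^{\kappa+k+1-n})$.
\end{lem}

\begin{proof}
Each $Z$ lies in $O(q^{d-1})$ spaces $U$, and $\kappa=k(d-1)$. So it suffices to show that there are $O(q^{(k-1)d-n+2})$ special subspaces. For $k=2$ there is at most one, and the exponent equals $1$.

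Let $k\ge3$, and use the notation \eqref{eq:KBS} with $\cG=\cD$. We count the $g\in\cD$ with $\dim K_g=k-1$. By Lemma \ref{lem:points}, the number of those with $\dim S_g\le1$ is
\[
O\big(q^{n(k-2)-(k-1)^2+1}\big)=O\big(q^{(k-1)d-n+1}\big).
\]

Suppose that $\dim S_g\ge2$. By \eqref{eq:dual} and \eqref{eq:D}, the space $\cD^\perp\cap(F\otimes K_g)$ has dimension one over $F$, and its non-zero tensors have rank $k-1$. So $S_g$ contains non-zero tensors $\tau$ and $\mu\tau$ with $\mu\notin\Fq$, and both have left support $B_g$. Hence $\mu B_g=B_g$, and $B_g$ is a vector space over a subfield of degree at least $2$.

There are $O(q^{(k-1)d/2})$ such $(k-1)$-subspaces of $F$. Moreover, $B_g$ determines $g$: if $B_g=B_{g'}$, then $\rk(g-g')\le d$, so $g=g'$. Finally, the inequality $(k-1)d/2\le(k-1)d-n+2$ is equivalent to $(k-3)(d-2)\ge0$.
\end{proof}

For $c\in\cN(X)$, define $K_c$, $B_c$ and $S_c$ by \eqref{eq:KBS}, where $\cG$ is the generator containing $c$. For distinct neighbours we have $B_c\cap B_{c'}\subseteq(\im(c-c'))^\perp$, and so
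\begin{equation}\label{eq:BB}
\dim(B_c\cap B_{c'})<k .
\end{equation}
We call $c$ \emph{singular} if $\dim S_c\ge b(b-k)+2$, where $b=\dim K_c$.

\begin{lem}\label{lem:singular}
If $d\ge3$, the spaces $K_c$ with $c$ singular together contain $O(q^{\kappa-1})$ subspaces of dimension $k$.
\end{lem}

\begin{proof}
Let $c$ be a neighbour and let $\cG$ be its generator. We note two facts.
\begin{itemize}
\item[(i)] For every $k$-subspace $U$, the space $\cG^\perp\cap(F\otimes U)$ has dimension one over $F$. This follows from \eqref{eq:dual}, because $\cG\subseteq\cC$ restricts injectively to $U$.
\item[(ii)] Every non-zero $\tau\in S_c$ has rank at least $k-1$, by \eqref{eq:dual} and \eqref{eq:D}. If the rank is $k-1$, then the right support $Z$ of $\tau$ is special. Indeed, \eqref{eq:dual} gives $\dim_F\cG|_Z\le k-2$, so that $X|_Z=c|_Z\in\cG|_Z=\cD|_Z$.
\end{itemize}
Call a $k$-subspace $Y\subseteq B_c$ \emph{degenerate} if it contains the left support of a tensor of rank $k-1$ in $S_c$. We claim that, if $c$ is singular, then every $k$-subspace $Y\subseteq B_c$ is degenerate or movable in $B_c$.

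The space $Y\otimes K_c$ has codimension $b(b-k)$ in $B_c\otimes K_c$, so it contains a non-zero $\tau\in S_c$. If $Y$ is not degenerate, then $\rk\tau=k$ by (ii). So $\tau$ has left support $Y$, and its right support is a $k$-subspace $U\subseteq K_c$. The space $B_c\otimes U$ also has codimension $b(b-k)$, so it meets $S_c$ in dimension at least $2$. By (i), $\mu\tau\in S_c$ for some $\mu\notin\Fq$. Then $\mu Y\subseteq B_c$, which proves the claim.

Now fix $b$ with $k\le b\le n-1$, and let $u$ be the number of singular neighbours with $\dim K_c=b$. We have to show that $u\gauss bk=O(q^{\kappa-1})$. There are three cases.

\begin{itemize}
\item[1.] Suppose $b=k$. If $B_c$ is degenerate, then $K_c$ contains a special subspace, by (ii). By Lemma \ref{lem:special}, this happens for $O(q^{\kappa+k+1-n})$ neighbours, and $k\le n-2$ because $d\ge3$. If $B_c$ is movable in itself, then it is a vector space over a subfield of degree at least $2$. By \eqref{eq:BB}, this happens for $O(q^{\kappa/2})$ neighbours. Both numbers are $O(q^{\kappa-1})$.

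\item[2.] Suppose $b>k$ and $b>n/2$. By Lemma \ref{lem:blocks}, two of the spaces $K_c$ of dimension $b$ span a space of dimension greater than $2b-k$. If $2b-k\ge n$, then $u\le1$, and $\gauss bk=O(q^{\kappa-k})$. Otherwise, counting the $(2b-k)$-subspaces that contain some $K_c$ gives
\[
u\le\gauss n{2b-k}\Big/\gauss{n-b}{b-k}=O\big(q^{b(n-2b+k)}\big).
\]
Hence $u\gauss bk=O(q^{\kappa+(b-k)(n-2b)})=O(q^{\kappa-1})$.

\item[3.] Suppose $k<b\le n/2$. Here we count the $k$-subspaces of the spaces $B_c$; there are $u\gauss bk$ of these too. Let $Z\subseteq K_c$ be special. By (i), the tensors in $S_c$ with right support $Z$ are $F$-multiples of one of them, whose left support we call $Y_0$. The set $\{\mu:\mu Y_0\subseteq B_c\}$ is a subspace of dimension at most $b$. So these tensors have at most $2q^{b-1}$ different left supports.

The number of $k$-subspaces of $B_c$ through such a support equals the number of $k$-subspaces of $K_c$ through $Z$. By (ii) and Lemmas \ref{lem:blocks} and \ref{lem:special}, the total number of degenerate subspaces is therefore
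\[
O\big(q^{b-1}\cdot q^{\kappa+k+1-n}\big)=O(q^{\kappa-1}),
\]
since $k+b\le n-1$. So the spaces $B_c$ in which at least half of the $k$-subspaces are degenerate contribute $O(q^{\kappa-1})$.

In each of the other spaces $B_c$, at least half of the $k$-subspaces are movable. By \eqref{eq:BB} and Lemmas \ref{lem:subfield} and \ref{lem:few}, these spaces contribute $O(q^{\kappa-1})$ as well.\qedhere
\end{itemize}
\end{proof}

For $d=2$ we use instead the theorem on the directions determined by a function over a finite field. An $n$-dimensional $\Fq$-subspace of $F^2$ is the graph of a function in suitable coordinates, and for such graphs the theorem reads as follows.

\begin{thm}\label{thm:directions}\cite{Ball,BBBSS}
Let $A$ be an $n$-dimensional $\Fq$-subspace of $F^2$. Let $w$ be the least positive dimension of the intersection of $A$ with a one-dimensional $F$-subspace. If $w=1$, then $A$ meets at least $q^{n-1}+1$ one-dimensional $F$-subspaces non-trivially. If $w\ge2$, then $w\mid n$ and $A$ is an $\F_{q^w}$-subspace.
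\end{thm}

\begin{prop}\label{prop:generators}
There is $\varepsilon>0$, depending only on $n$, with the following property. If $X$ satisfies \eqref{eq:X}, then at least $\varepsilon q^{n-1}$ generators of $\cC$ contain a neighbour of $X$, unless $d=2$ and $X+\cD$ spans an exceptional one-dimensional $F$-subspace of $\E/\cD$. There is at most one exceptional subspace, and it depends only on $\cD$.
\end{prop}

\begin{proof}
Let $d\ge3$. By Lemma \ref{lem:points}, a generator contains $O(q^{n(k-1)-bk+1})$ non-singular neighbours $c$ with $\dim K_c=b$. Each such $K_c$ has $O(q^{k(b-k)})$ subspaces of dimension $k$. Summing over $b$, we see that the non-singular neighbours in one generator account for $O(q^{\kappa-n+1})$ of the $k$-subspaces of $F$. By Lemmas \ref{lem:blocks} and \ref{lem:singular}, all the non-singular neighbours together account for at least $q^\kappa/2$ of them. The claim follows.

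Let $d=2$. Then $\dim_F\E/\cD=3$. Let $\Gamma$ be the image in $\E/\cD$ of the $\Fq$-space of maps $x\mapsto\Tr(\beta x)$, $\beta\in F$. The non-zero elements of $\cD$ have rank at least $4$. So $\dim\Gamma=n$, and any three $\Fq$-independent vectors of $\Gamma$ are $F$-independent.

For a one-dimensional $F$-subspace $P$ of $\E/\cD$ with $P\cap\Gamma=0$, let $\Gamma_P$ be the image of $\Gamma$ in $(\E/\cD)/P\cong F^2$. It has dimension $n$, and it meets each one-dimensional $F$-subspace in dimension at most $2$. We call $P$ \emph{exceptional} if $n$ is even and $\Gamma_P$ is an $\F_{q^2}$-subspace.

Let $P$ be spanned by $X+\cD$. Then $P\cap\Gamma=0$, by \eqref{eq:X}. For each $\beta\ne0$, some word $c\in\cC$ agrees with $X$ on the hyperplane $\Tr(\beta x)=0$, by \eqref{eq:bij}. So $c(x)=X(x)-\alpha\Tr(\beta x)$ with $\alpha\ne0$. This word is a neighbour of $X$. The image of its generator in $(\E/\cD)/P$ is the $F$-span of the image of $\Tr(\beta x)$. Hence every one-dimensional $F$-subspace meeting $\Gamma_P$ non-trivially is the image of a generator that contains a neighbour. If $P$ is not exceptional, Theorem \ref{thm:directions} gives more than $q^{n-1}$ such generators.

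Finally, suppose that $P\ne P'$ are both exceptional, and let $\omega\in\F_{q^2}\setminus\Fq$. There are $\Fq$-linear maps $\psi,\psi':\Gamma\to\Gamma$ such that $\psi(\gamma)-\omega\gamma\in P$ and $\psi'(\gamma)-\omega\gamma\in P'$ for all $\gamma\in\Gamma$. The image of $\psi-\psi'$ lies in $\Gamma\cap(P+P')$, which has dimension at most $2<n$. So $\psi(\gamma)=\psi'(\gamma)$ for some $\gamma\ne0$. Then $\psi(\gamma)-\omega\gamma\in P\cap P'=0$. Thus $\gamma$ and $\omega\gamma$ are vectors of $\Gamma$ that are independent over $\Fq$ but not over $F$, a contradiction.
\end{proof}

We can now count the cone codes. In the next statement $q$ is arbitrary.

\begin{thm}\label{thm:cones}
For every $n\ge3$ there is a constant $c_n$ with the following property. For every $q$ and every $2\le d\le n-1$, the number $M^{\mathrm{cone}}_q(n;d)$ of cone codes with parameters $(n,n,q;d)$ satisfies
\[
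2^{q-2}\le M^{\mathrm{cone}}_q(n;d)\le\exp\big(c_n\,q\ln^2q\big).
\]
In particular, as $q\to\infty$, the number of inequivalent MRD codes arising from cones over maximum exterior sets as in \cite{DGL} is $\exp(q^{1+o(1)})$.
\end{thm}

\begin{proof}
The lower bound is given by the codes $\cC_{\sigma,T}$ of \cite[Section 6]{DGL}. For the upper bound we may assume that $q$ is large, by enlarging $c_n$.

Let $\cC$ be a cone code with vertex $\cD$. We apply Lemma \ref{lem:sample} to the set of its $q^n+1$ generators, using Proposition \ref{prop:generators}. We get $s=O(q\ln q)$ generators whose union contains a neighbour of every non-exceptional $X$ satisfying \eqref{eq:X}. We record $\cD$ and these $s$ generators. If there is an exceptional subspace, we also record whether it is contained in $\cC/\cD$.

Suppose that a cone code $\cC'$ has the same record, and let $X\in\cC'\setminus\cC$. Then $X$ satisfies \eqref{eq:X}, because $\cD\subseteq\cC'$. It is not exceptional, by the last item of the record. So $X$ has a neighbour in one of the recorded generators. This neighbour belongs to $\cC'$, which is impossible. Hence $\cC'=\cC$.

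The number of possible records is at most $2\,q^{n^3}q^{n^2s}=\exp(O(q\ln^2q))$.
\end{proof}

\begin{remark}
The embedding hypothesis of \cite{DGL}, which is the rank condition on the vertex in Definition \ref{def:cone}, cannot be dropped from Theorem \ref{thm:cones}. Let $n=3s$ with $s\ge2$, and apply the proof of Proposition \ref{prop:pull} to the $(3,3,q^s;2)$-MRD codes $\cC_{\sigma,T}$. We obtain $2^{q^s-2}$ MRD codes with parameters $(n,n,q;2)$. They are closed under multiplication by $F$ and under translation by $\ker\pi$, and $\dim_F\ker\pi=n-3=k-2$.
\end{remark}

\begin{remark}
Two gaps remain. First, let $n\ge5$ be odd, with least prime divisor $r$. Up to logarithmic factors, our bounds place $\ln\TP(p^n)$ between $p^{n/r}$ and $p^{(n-1)/2}$. Secondly, for $2\le d\le n-1$, the upper bound of Theorem \ref{thm:general} for all square MRD codes is larger than the lower bounds of Subsection 2.2 and Proposition \ref{prop:pull}. By Theorem \ref{thm:cones}, no choice of new exterior sets in the construction of \cite{DGL} can close this second gap.
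\end{remark}

\end{document}
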